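\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\wt}{\widetilde}
\newcommand{\DMgm}{\mathrm{DM}_{\mathrm{gm}}}
\newcommand{\DMab}{\mathrm{DM}_{\mathrm{gm}}^{\mathrm{ab}}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[$\BA^1$-equivalence of zero cycles via reciprocity]{$\BA^1$-equivalence of zero cycles on surfaces via reciprocity}
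\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Yin and Zhu that reduces the log Bloch conjecture for an open surface to the Bloch conjecture for its compactification. The proof uses rational functions on curves in place of mixed motives, and works with integer coefficients. It also compares the two Albanese kernels whenever the surface and its compactification have the same geometric genus.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The ground field is $\BC$, and varieties are irreducible.

\subsection{Statement of the main theorem}
For a smooth quasiprojective variety $U$, write $h_0(U)$ for its zeroth Suslin homology, the group of zero cycles modulo $\BA^1$-equivalence. It equals $\CH_0(U)$ if $U$ is projective. The classes of degree zero map to the Albanese variety, and we set
$$T(U):=\ker\big(a\colon h_0(U)^0\to\Alb(U)\big).$$
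This group vanishes for curves, by Abel-Jacobi and Rosenlicht \cite{Ros}. For surfaces, logarithmic two-forms obstruct its vanishing.

\begin{thm}[Mumford \cite{Mum}, Zhu \cite{Zhu}]
If a smooth surface $U$ has $p_g(U)>0$, its Albanese kernel is infinite-dimensional.
\end{thm}

They are expected to be the only obstruction. The projective case of this expectation is the Bloch conjecture \cite{Blo}.

\begin{conj}[Log Bloch conjecture]
Every smooth surface $U$ with $p_g(U)=0$ satisfies $T(U)=0$.
\end{conj}

Yin and Zhu reduced the open case to the projective one.

\begin{thm}[Yin-Zhu {\cite[Th.~1.5]{YZ}}]\label{thm:YZ}
Suppose that $U$ is the interior of a log smooth projective surface pair $(X,D)$, and that $p_g(U)=0$. Then $T(U)=0$ if and only if $T(X)=0$.
\end{thm}

Our purpose is to prove Theorem \ref{thm:YZ} by classical means. We deduce it from the following comparison, in which neither kernel is assumed to vanish.

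\begin{thm}\label{thm:main}
Suppose that $U$ is the interior of a log smooth projective surface pair $(X,D)$.
\begin{enumerate}
\item The group $T(U)$ is divisible, and $T(U)\to T(X)$ is surjective.
\item If $p_g(U)=p_g(X)$, then $T(U)\to T(X)$ has finite kernel.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:YZ}]
If $T(U)=0$, then $T(X)=0$ by surjectivity. Conversely, let $T(X)=0$. Since $p_g(X)\le p_g(U)=0$, the group $T(U)$ is finite. It is also divisible, so it is zero.
\end{proof}

Yin and Zhu also restate their theorem with a third equivalent condition, on the motives of $U$ and $X$. We recover that form in \S\ref{ss:motives}.

\subsection{Consequences of Theorems \ref{thm:YZ} and \ref{thm:main}}
As explained in \cite{YZ}, Theorem \ref{thm:YZ} and the work of Bloch-Kas-Lieberman \cite{BKL} give the log Bloch conjecture when $X$ is not of general type, and in particular for $\BQ$-homology planes. Proofs of the Bloch conjecture for all projective surfaces have been announced in the preprints \cite{Gul,OAI}. Granting either, the log Bloch conjecture follows in general. We make no use of these preprints.

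The theorem of Ro{\u\i}tman \cite{Roi} and Spie{\ss}-Szamuely \cite[Th.~1.1]{SS} implies that $T(U)$ is torsion-free. It is not needed for the two theorems above, but it sharpens the second.

\begin{cor}
If $p_g(U)=p_g(X)$, then $T(U)\to T(X)$ is an isomorphism.\qed
\end{cor}

For example, this applies to any $X$ when $D$ is a disjoint union of trees of rational curves, because then $H^0(D,\omega_D)=0$.

\subsection{Ideas of the proof and earlier work}
The proof in \cite{YZ} takes place in Voevodsky's category of motives. It uses the derived Albanese functor and its Hodge realization \cite{BVK}, the conservativity theorem of Wildeshaus \cite{Wil}, the Chow-K\"unneth decomposition of a surface, and the torsion theorem just quoted. Binda and Krishna \cite[Th.~1.3]{BK} prove the corresponding implication for Chow groups with modulus. They glue two copies of $X$ along $D$, decompose the Chow group of this double, and apply results on zero cycles on singular surfaces.

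We compute the kernel $K$ of $h_0(U)\to\CH_0(X)$ directly. Each branch at infinity of a curve in $U$ gives a homomorphism $\BC^*\to K$, and the images generate $K$. For a branch transverse to $D$, the homomorphism depends only on the point where the branch meets $D$. If $p_g(U)=p_g(X)$, it depends only on the component of $D$. Then $K$ is a quotient of a torus of the same dimension as the toric part of $\Alb(U)$, and Theorem \ref{thm:main} follows. The main tool is the reciprocity law \eqref{eq:rec}, which is just the symmetry of intersection numbers.

This is a concrete version of the familiar description of such kernels through $SK_1(D)$ in a localization sequence; see \cite{Kri} for the link with relative $K$-theory. The closest argument we know is that of Gazaki and Rathore \cite{GR}, who compare $T(U)$ and $T(X)$ over $p$-adic fields using motivic cohomology and class field theory. They cut down the toric part of $SK_1(D)$ by classes from $\Pic(X)\otimes k^*$, and the rank count in Proposition \ref{prop:torus} already occurs in their work. Proposition \ref{prop:moving} is a form of Chow's moving lemma. The use of an ample curve in Lemma \ref{lem:ample} is standard in proofs of Ro{\u\i}tman's theorem; compare \cite[\S5]{SS}. We include proofs of all three statements.

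\subsection{Notation}
In a \emph{log smooth projective surface pair} $(X,D)$, the surface $X$ is smooth and projective, and $D=D_1+\dots+D_r$ has simple normal crossings. The \emph{interior} is $U=X\setminus D$, and $p_g(U):=\dim H^0(X,\omega_X(D))$ depends only on $U$. We fix such a pair. The support of a divisor $E$ is written $|E|$. Coefficients are integral except in \S\ref{ss:motives}.

\section{Preliminaries}

\noindent Until \S\ref{ss:motives}, a \emph{curve} means an integral closed curve $C\subset X$ not contained in $D$. Its normalization is denoted by $\wt C$.

\subsection{Ends of curves}
An \emph{end} of $C$ is a point $p\in\wt C$ lying over $D$, and its image in $X$ is its \emph{center}. The end is \emph{transverse} if $C$ and $D$ have intersection number one at the center. In that case both are smooth there.

Blowing up a point of $D$ gives another log smooth pair, with the same interior, curves and ends. By embedded resolution of curves, any end becomes transverse after finitely many blow-ups of its successive centers.

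For $f\in\BC(C)^*$, let $\dv f$ be the push-forward to $X$ of the divisor of $f$ on $\wt C$. We use the usual presentation of Suslin homology \cite[Th.~5.1]{Sch}:
$$h_0(U)=Z_0(U)\big/\big\langle \dv f : f\in\BC(C)^*,\ f=1\text{ at every end of }C\big\rangle .$$
Given an end $p$ of $C$ and $\lambda\in\BC^*$, choose $f\in\BC(C)^*$ with value $\lambda$ at $p$ and value $1$ at the other ends. The class of $\dv f$ does not depend on this choice, so we get a homomorphism
$$\theta_p\colon\BC^*\to h_0(U)^0,\qquad \lambda\mapsto[\dv f].$$
If $f$ is any function invertible at the ends of $C$, then $[\dv f]=\sum_p\theta_p(f(p))$. Taking $f$ constant gives
\begin{equation}\label{eq:sum}
\sum_{p\text{ an end of }C}\theta_p=0.
\end{equation}
Let $K\subset h_0(U)^0$ be the subgroup generated by the images of the $\theta_p$, for all ends of all curves. It maps to zero in $\CH_0(X)$.

\subsection{Reciprocity}
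Let $E=\sum n_jE_j$ be a divisor on $X$, and let $F\in\BC(X)^*$ be such that $\dv F$ has no component in common with $E$. Put $\dv(F|_E):=\sum n_j\dv(F|_{E_j})$. This is the intersection cycle of $E$ and $\dv F$. Local intersection numbers are symmetric, so
\begin{equation}\label{eq:rec}
\dv(F|_{\dv G})=\dv(G|_{\dv F})\quad\text{in }Z_0(X)
\end{equation}
whenever $\dv F$ and $\dv G$ have no common component.

We choose functions by working in the semilocal ring $\CO_{X,S}$ of a finite set $S\subset X$. This ring is factorial, so any divisor agrees near $S$ with a principal one. Moreover, units of $\CO_{Z,S}$ lift to units of $\CO_{X,S}$ for any closed subscheme $Z\supset S$. In particular, a unit can be given arbitrary nonzero values on $S$. To keep a prime divisor from appearing as an extra component in these choices, we add a general point of it to $S$.

\subsection{The Albanese variety}
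The semi-abelian variety $\Alb(U)$ is the quotient of $H^0(X,\Omega^1_X(\log D))^\vee$ by the periods of $H_1(U,\BZ)$ \cite{Iit}. Thus $H_1(U,\BZ)$ surjects onto $\pi_1(\Alb(U))$. By Serre \cite{Se1} (see also \cite[\S4]{SS}), there is an exact sequence
\begin{equation}\label{eq:alb}
0\to\BT\to\Alb(U)\to\Alb(X)\to0,
\end{equation}
where $\BT$ is a torus of dimension $r-\rho$, and $\rho$ is the rank of the subgroup of $\NS(X)$ generated by $D_1,\dots,D_r$.

Call a curve \emph{good} if it is smooth and ample and all its ends are transverse. By Bertini, any finite subset of $U$ lies on a good curve, and good curves generate $\Pic(X)$. For $C$ good, Rosenlicht's theorem identifies $h_0(C\cap U)^0$ with the generalized Jacobian $J_C=\Alb(C\cap U)$. The maximal torus of $J_C$ is the image of the homomorphism of algebraic groups
\begin{equation}\label{eq:jac}
(\BC^*)^{C\cap D}\to J_C,\qquad (f(p))_p\mapsto[\dv f],
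\end{equation}
where $f$ is invertible on $C\cap D$ \cite[Ch.~V]{Se2}. In particular, $a\circ\theta_p\colon\BC^*\to\Alb(U)$ is algebraic for every end $p$ of a good curve.

\begin{lem}\label{lem:ample}
The group $T(U)$ is divisible, and $a(K)=\BT$.
\end{lem}

\begin{proof}
Let $C$ be a good curve. The maps $H_1(C\cap U)\to H_1(C)\to H_1(X)$ are onto, the second by the Lefschetz hyperplane theorem. The kernel of $H_1(U)\to H_1(X)$ is generated by small loops around the $D_i$. These can be drawn on $C$, which meets each $D_i$ transversally. Hence $H_1(C\cap U)\to H_1(U)$ is onto, and $\phi\colon J_C\to\Alb(U)$ is onto on fundamental groups. The cokernel of $\phi$ is then a simply connected semi-abelian variety, so $\phi$ is surjective. By the homotopy sequence $\ker\phi$ is connected, and therefore divisible.

Any element of $T(U)$ is represented by a cycle on some good curve, and then lies in the image of $\ker\phi\to T(U)$. So $T(U)$ is divisible.

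Let $\BT'$ be the image under $\phi$ of the maximal torus of $J_C$. By \eqref{eq:jac} we have $\BT'\subset a(K)\subset\BT$. The group $\Alb(U)/\BT'$ is complete, being a quotient of the Jacobian of $C$. Its subtorus $\BT/\BT'$ is therefore trivial.
\end{proof}

\section{Proof of the main theorem}

\noindent We first identify $K$ with the kernel of $h_0(U)\to\CH_0(X)$, and then bound its size.

\subsection{Proof of Theorem \ref{thm:main} (1)}

\begin{prop}\label{prop:moving}
The natural map $h_0(U)/K\to\CH_0(X)$ is an isomorphism.
\end{prop}

\begin{proof}
Put $Q=h_0(U)/K$. We construct an inverse. For a curve $C$, each divisor class on $\wt C$ has a representative avoiding the ends. Two such representatives differ by the divisor of a function invertible at the ends, which is zero in $Q$. This defines a homomorphism $\Pic(\wt C)\to Q$. Write $[p]$ for the image of a point $p\in\wt C$. We claim that $[p]$ depends only on the image $x$ of $p$ in $X$. This is clear if $x\in U$, so let $x\in D$.

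First let $p,p'$ be the ends at $x$ of two curves $C,C'$ which are smooth at $x$. Comparing both with a general third curve through $x$, we may assume that $C$ and $C'$ cross transversally at $x$ and have no other common point on $D$. Choose $F$, and then $G$, with
$$\dv F=C+A,\qquad \dv G=C'+B,$$
where $|A|$ misses $C'\cap D$ and has no component in $D$, while $|B|$ misses $|\dv F|\cap D$ and has no component in $|\dv F|\cup D$. The only common point of $|\dv F|$ and $|\dv G|$ on $D$ is $x$. So both sides of \eqref{eq:rec} equal $x+w$ for some $w\in Z_0(U)$. The function $G$ has a simple zero at $p$, and is invertible at all other ends of components of $\dv F$. Hence $[p]+w=0$ in $Q$. Exchanging $F$ and $G$ gives $[p']+w=0$. Thus $[p]=[p']$, and we call this class $[x]$.

Now blow up $x$, which changes neither $Q$ nor the classes $[p]$. Each point $x'$ of the exceptional divisor lies on the strict transform of a curve smooth at $x$, so $[x']=[x]$. An arbitrary end $p$ with center $x$ becomes transverse after finitely many such blow-ups. Hence $[p]=[x]$, as claimed.

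By the claim, the homomorphism $s\colon Z_0(X)\to Q$, $x\mapsto[x]$, kills the divisors of functions on all curves not contained in $D$. It remains to treat $f\in\BC(D_i)^*$. Lift $f$ to $F\in\BC(X)^*$ such that $\dv F$ has no component in $D$. Choose $G$ with $\dv G=D_i+B$, where $B$ has no component in $|\dv F|\cup D$. By \eqref{eq:rec},
$$\dv f=\dv(G|_{\dv F})-\dv(F|_B),$$
and $s$ kills the right side. So $s$ descends to $\CH_0(X)$. By construction it is inverse to the natural map.
\end{proof}

We now have a commutative diagram with exact rows
$$\begin{tikzcd}
0\arrow{r} & K\arrow{r}\arrow{d} & h_0(U)^0\arrow{r}\arrow{d}{a} & \CH_0(X)^0\arrow{r}\arrow{d}{a} & 0\\
0\arrow{r} & \BT\arrow{r} & \Alb(U)\arrow{r} & \Alb(X)\arrow{r} & 0.
\end{tikzcd}$$
The left vertical map is onto by Lemma \ref{lem:ample}. The snake lemma gives
\begin{equation}\label{eq:snake}
0\to\ker(K\to\BT)\to T(U)\to T(X)\to0.
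\end{equation}
Together with the divisibility in Lemma \ref{lem:ample}, this proves (1).\qed

\subsection{Moving an end along the boundary}

\begin{lem}\label{lem:point}
Two transverse ends $p,p'$ with the same center $x$ satisfy $\theta_p=\theta_{p'}$.
\end{lem}

\begin{proof}
Let $p,p'$ belong to the curves $C,C'$, which we may assume distinct. Choose $G$ such that $\dv G$ equals $C-C'$ near $x$ and has no component in $D$. By transversality, $G|_D$ has order $1-1=0$ at the smooth point $x$ of $D$. It therefore lifts to a function $u\in\BC(X)^*$ which is invertible at $x$ and at a general point of each $D_i$. Replacing $G$ by $G/u$, we may assume in addition that $G|_D=1$.

Given $\lambda\in\BC^*$, choose $F$ regular on the finite set $|\dv G|\cap D$, with value $\lambda$ at $x$ and value $1$ at the other points, and such that $\dv F$ has no component in $|\dv G|\cup D$. Then in $h_0(U)$ we have
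$$[\dv(F|_{\dv G})]=\theta_p(\lambda)-\theta_{p'}(\lambda).$$
No point of $|\dv F|\cap D$ lies on $|\dv G|$. So $G$ is regular at these points, and takes the value $1$ there because $G|_D=1$. Hence $[\dv(G|_{\dv F})]=0$ in $h_0(U)$, and we conclude by \eqref{eq:rec}.
\end{proof}

For a smooth point $x$ of $D$, we may thus write $\theta_x$ for the homomorphism given by any transverse end with center $x$. The hypothesis on $p_g$ enters only through the next lemma.

\begin{lem}\label{lem:component}
Assume $p_g(U)=p_g(X)$. If $x,y$ are smooth points of $D$ on the same component $D_i$, then $\theta_x=\theta_y$.
\end{lem}

\begin{proof}
By assumption, the inclusion $H^0(X,\omega_X)\subset H^0(X,\omega_X(D))$ is an equality. By Serre duality $H^2(X,\CO_X(-D))\to H^2(X,\CO_X)$ is injective, so $H^1(X,\CO_X)\to H^1(D,\CO_D)$ is onto. The line bundle $\CO_D(x-y)$ has degree zero on every component, so it is the exponential of a class in $H^1(D,\CO_D)$. It therefore extends to a line bundle $L$ on $X$.

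Let $M$ be a high power of an ample line bundle on $X$. A general section of $M|_D(-y)$ vanishes on a reduced set $\Sigma$ of smooth points of $D$, distinct from $x$ and $y$. Then
$$(M\otimes L)|_D\simeq\CO_D(x+\Sigma),\qquad M|_D\simeq\CO_D(y+\Sigma).$$
By Serre vanishing, sections of these two bundles lift to $X$. So there are effective divisors on $X$ which cut out exactly $x+\Sigma$ and $y+\Sigma$ on $D$. These intersections are reduced, so each of their points is the center of exactly one end of a component, and that end is transverse. Summing \eqref{eq:sum} over the components of each divisor gives
$$\theta_x+\sum_{z\in\Sigma}\theta_z=0=\theta_y+\sum_{z\in\Sigma}\theta_z.$$
Hence $\theta_x=\theta_y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (2)}
Assume $p_g(U)=p_g(X)$, and write $\theta_i$ for the homomorphism which Lemma \ref{lem:component} attaches to $D_i$.

\begin{prop}\label{prop:torus}
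The map $(\BC^*)^r\to K$, $(\lambda_i)\mapsto\sum_i\theta_i(\lambda_i)$, is surjective and factors through a quotient torus $\BS$ of dimension $r-\rho$.
\end{prop}

\begin{proof}
For every $H\in\Pic(X)$ we have
\begin{equation}\label{eq:pic}
\sum_{i=1}^r(H\cdot D_i)\,\theta_i=0.
\end{equation}
Indeed, this is \eqref{eq:sum} when $H$ is a good curve, and good curves generate $\Pic(X)$. So the map factors through
$$\BS:=\operatorname{coker}\big(\Pic(X)\to\BZ^r,\ H\mapsto(H\cdot D_i)_i\big)\otimes\BC^*.$$
The intersection form on $\NS(X)\otimes\BQ$ is nondegenerate, so the image of $\Pic(X)$ has rank $\rho$. Thus $\dim\BS=r-\rho$.

For surjectivity, blow up a point $x\in D$, with exceptional divisor $E$. The new pair still satisfies the assumption on $p_g$. The homomorphism attached to the strict transform of $D_i$ is again $\theta_i$, as one sees from an end not centered at $x$. On the new pair, \eqref{eq:pic} with $H=E$ reads
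$$\theta_E=\sum_{i\,:\,x\in D_i}\theta_i.$$
So the subgroup $\sum_i\theta_i(\BC^*)\subset K$ is unchanged by the blow-up. Since any end $p$ becomes transverse after finitely many blow-ups, this subgroup contains $\theta_p(\BC^*)$. It is therefore all of $K$.
\end{proof}

By Proposition \ref{prop:torus} and Lemma \ref{lem:ample}, we have surjections
$$\BS\longrightarrow K\xrightarrow{\ a\ }\BT.$$
Their composite is algebraic, because each $\theta_i$ is given by an end of a good curve. Both tori have dimension $r-\rho$, so the composite has finite kernel. Hence $K\to\BT$ has finite kernel, and so does $T(U)\to T(X)$ by \eqref{eq:snake}. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:YZ}.\qed

\subsection{The motivic reformulation}\label{ss:motives}
Nothing above depends on this subsection. Let $\DMgm$ be Voevodsky's category of geometric motives with $\BQ$-coefficients. Let $\DMab$ be the thick subcategory generated by the motives of smooth curves under tensor products and duals.

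\begin{cor}[{\cite[Th.~2.3]{YZ}}]
If $p_g(U)=0$, the following are equivalent:
\begin{enumerate}
\item $T(U)=0$;
\item $T(X)=0$;
\item $M(U)$ and $M(X)$ lie in $\DMab$.
\end{enumerate}
\end{cor}

Given Theorem \ref{thm:YZ}, what remains is a statement about the projective surface $X$. As in \cite{YZ}, we quote the known results on its Chow motive. When $p_g(X)=0$, the group $T(X)$ vanishes if and only if $M(X)$ is finite-dimensional in the sense of Kimura \cite[Th.~7]{GP}. In that case $M(X)$ is a sum of Tate twists of summands of motives of curves \cite{GP,KMP}. We also use that Chow motives embed fully faithfully in $\DMgm$, with
\begin{equation}\label{eq:neg}
\operatorname{Hom}(P,P'[i])=0\quad\text{for Chow motives $P,P'$ and $i>0$}
\end{equation}
\cite[Ch.~5, Cor.~4.2.6]{VSF}. The sorting argument below is due to Bondarko \cite{Bon}.

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem \ref{thm:YZ}. If (2) holds, then $M(X)\in\DMab$ by the results just quoted. Removing the $D_i$ one at a time, the Gysin triangles \cite[Ch.~5, Prop.~3.5.4]{VSF} give $M(U)\in\DMab$.

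Assume (3). Let $\cA$ consist of the finite sums of Chow motives $M(Y)(k)[2k]$, where $k\in\BZ$ and $Y$ is a product of smooth projective curves. The thick subcategory generated by $\cA$ contains the motives of all smooth curves, and is stable under tensor products and duals. So $M(X)$ is a retract of an iterated extension $N$ of objects $P[i]$ with $P\in\cA$. By \eqref{eq:neg}, a triangle $P[j]\to N'\to P'[i]$ splits if $j\ge i$. We can therefore sort the terms of $N$ by their shifts, and obtain triangles
$$N_{\le0}\to N\to N_{>0},\qquad N_{<0}\to N_{\le0}\to P_0,$$
where $P_0\in\cA$ and the subscripts indicate which shifts occur. By \eqref{eq:neg} again, $M(X)\to N$ lifts to $N_{\le0}$, and the composite $N_{\le0}\to N\to M(X)$ factors through $P_0$. Thus $M(X)$ is a summand of $P_0$. Summands of objects of $\cA$ are finite-dimensional \cite{Kim}, so (2) holds.
\end{proof}

\end{document}
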